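# Lax Logic Meets Pitts: Uniform Interpolation from Explicit Fixpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that propositional lax logic $\mathsf{PLL}$, the logic of strong monads and of nuclei, has uniform interpolation, even in Lyndon's form. The method is Litak and Visser's reverse mathematics of explicit fixpoints. For Lewis arrows satisfying Strength, uniform interpolation for one simple formula yields a least fixpoint of $r\mapsto p\vee\Box r$. We show that nothing else is missing. Once this fixpoint is available, all uniform interpolants arise from a calculation in the style of de Jongh and Sambin. This identifies the least expansion with uniform interpolation for any finite number of strong arrows. We also show that the logic of a finite poset of lax modalities has uniform interpolation exactly when the poset is a chain.

## 1 Introduction

*Uniform interpolation* says that a logic can forget a variable: every formula has a strongest consequence and a weakest antecedent in which that variable does not occur. Pitts [Pit92] discovered that the intuitionistic propositional calculus $\mathsf{IPC}$ has this property. Semantic proofs were given by Ghilardi and Zawadowski (see [GZ02]) and by Visser [Vis96]. Iemhoff [Iem19] extended the result to the basic intuitionistic modal logic.

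The modalities used in programming and in topos theory typically satisfy *Strength*, $\varphi\to\Box\varphi$. The best known is the modality of *propositional lax logic* $\mathsf{PLL}$ [FM97]. It describes Grothendieck topologies [Gol81], nuclei on Heyting algebras [BG07], computational monads [BBP98] and the operator "says" of access control [GA08].

Strength alone does not decide the matter. Li [Li26] has shown that the minimal normal logic with Strength lacks uniform interpolation. Adding Löb's axiom restores it, as proved by Visser and Litak [VL24] and by Férée, van der Giessen, van Gool and Shillito [FGGS24]. For $\mathsf{PLL}$, a proof-theoretic argument was published by Iemhoff [Iem24], but the question has since been treated as unsettled, and Li [Li26, §6] lists it as open. Does lax logic have uniform interpolation? And what must be added to Strength to obtain it?

### 1.1 Our Contributions

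Litak and Visser [LV19] study fixpoint calculations for the Lewis arrow in two directions. They apply a calculation to very simple formulas to see which principles it forces. They then ask whether those principles make it work in general. We treat the calculation of uniform interpolants in the same way.

In §3, a simple instance forces a connective $\bigcirc$ governed by two axioms. We give the resulting system $\mathsf{iSA}^\circ$ a finite Kripke semantics in §4. In §5 we show that, with $\bigcirc$ available, a certain class of equations is solved by starting from $\top$ and substituting three times. In §6 we express the interpolants by such equations. The results are as follows.

- $\mathsf{iSA}^\circ$ has uniform Lyndon interpolation. It is the least expansion of the logic of strong Lewis arrows with uniform interpolation (Corollary 3.2 and Theorem 6.4).
- **$\mathsf{PLL}$ has uniform Lyndon interpolation** (Theorem 7.2). Hence its positive formulas have explicit least fixpoints, and the theory of its algebras has a model completion.
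- The result extends to a finite poset of lax modalities precisely when the poset is a chain. It fails if idempotence is weakened to $\Box^{n+1}\varphi\to\Box^n\varphi$ with $n\geq2$ (§8).

Several ingredients have precedents. Models built from pairs of a type and a world come from [Vis96]. Fixpoints are used to obtain uniform interpolants in [DH00, Vis05, HSS25], and their absence is used to refute uniform interpolation in [GZ95, KM19]. The passage to retracts in §7 is taken from [VL24]. Our proof relies neither on Pitts' theorem nor on the argument of [Iem24].

## 2 Basics

A *logic* is a set of formulas, in a language extending that of $\mathsf{IPC}$, which contains $\mathsf{IPC}$ and is closed under modus ponens and substitution. When a variable $r$ is designated, $\chi\psi$ abbreviates $\chi[r:=\psi]$.

Fix a finite index set $A$. The system $\mathsf{iSA}$ has a Lewis arrow $\rightsquigarrow_i$ for each $i\in A$, with the following axioms.

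- **Tr** $\;(\varphi\rightsquigarrow_i\psi)\wedge(\psi\rightsquigarrow_i\chi)\to(\varphi\rightsquigarrow_i\chi)$
- **K$_{\sf a}$** $\;(\varphi\rightsquigarrow_i\psi)\wedge(\varphi\rightsquigarrow_i\chi)\to(\varphi\rightsquigarrow_i(\psi\wedge\chi))$
- **Di** $\;(\varphi\rightsquigarrow_i\chi)\wedge(\psi\rightsquigarrow_i\chi)\to((\varphi\vee\psi)\rightsquigarrow_i\chi)$
- **S$_{\sf a}$** $\;(\varphi\to\psi)\to(\varphi\rightsquigarrow_i\psi)$

For one arrow, this is the strong system of [LV18]. Put $\Box_i\varphi:=\top\rightsquigarrow_i\varphi$ and $\Box_I\varphi:=\bigvee_{i\in I}\Box_i\varphi$.

We also use two unary systems. The logic $\mathsf{iS}$, called $\mathsf{IEL}^-$ in [Li26], has the axioms $\varphi\to\Box\varphi$ and $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$. The logic $\mathsf{PLL}$ has the axioms
$$\varphi\to\bigcirc\varphi,\qquad(\varphi\to\bigcirc\psi)\to(\bigcirc\varphi\to\bigcirc\psi).$$

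Occurrences of variables are positive or negative as usual. The left arguments of $\to$ and $\rightsquigarrow_i$ reverse signs, and all other argument places preserve them. We write $\mathrm{sv}(\varphi)$ for the set of signed variables $+q$, $-q$ occurring in $\varphi$.

**Definition 2.1** (cf. [Kur20]). A logic has *uniform Lyndon interpolation* if, for every $\varphi$ and every finite set $\Pi$ of signed variables, there are formulas $\exists\Pi\,\varphi$ and $\forall\Pi\,\varphi$ such that:

1. their signed variables lie in $\mathrm{sv}(\varphi)\setminus\Pi$;
2. $\vdash\varphi\to\exists\Pi\,\varphi$ and $\vdash\forall\Pi\,\varphi\to\varphi$;
3. whenever $\mathrm{sv}(\psi)\cap\Pi=\emptyset$, $\;\vdash\varphi\to\psi$ implies $\vdash\exists\Pi\,\varphi\to\psi$, and $\vdash\psi\to\varphi$ implies $\vdash\psi\to\forall\Pi\,\varphi$.

*Uniform interpolation* is the case $\Pi=\{+r,-r\}$, with signs disregarded in (1). We then write $\exists r$ and $\forall r$.

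## 3 The Fixpoint that Interpolation Requires

Call $\chi$ *monotone in $r$* if $(\varphi\to\psi)\to(\chi\varphi\to\chi\psi)$ is provable for all $\varphi,\psi$. The familiar second-order definition of least fixpoints needs only uniform interpolants.

**Theorem 3.1.** *Let $\chi$ be monotone in $r$ in a logic with uniform interpolation. Put $\mu:=\forall r\,((\chi\to r)\to r)$. Then*
$$\vdash\mu\leftrightarrow\chi\mu\qquad\text{and}\qquad\vdash(\chi\to r)\to(\mu\to r).$$

*Proof.* The second claim is clause (2) of Definition 2.1. With monotonicity it gives $\vdash(\chi\to r)\to(\chi\mu\to\chi)$, and hence $\vdash\chi\mu\to((\chi\to r)\to r)$. Since $r$ does not occur in $\chi\mu$, clause (3) gives $\vdash\chi\mu\to\mu$.

Monotonicity now yields $\vdash\chi\chi\mu\to\chi\mu$. Substituting $\chi\mu$ for $r$ in the second claim, we get $\vdash\mu\to\chi\mu$. ∎

We apply this to $p\vee\Box_I r$, which is monotone by **S$_{\sf a}$** and **Tr**. Let $\mathsf{iSA}^\circ$ extend $\mathsf{iSA}$ with a connective $\bigcirc_I$ for each nonempty $I\subseteq A$, and with the axioms:

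- **Pre** $\;(\varphi\vee\Box_I\bigcirc_I\varphi)\to\bigcirc_I\varphi$
- **Ind** $\;((\varphi\vee\Box_I\psi)\to\psi)\to(\bigcirc_I\varphi\to\psi)$

**Corollary 3.2.** *Suppose a logic, in any language, contains $\mathsf{iSA}$ and has uniform interpolation. Then it has definable connectives $\bigcirc_I$ satisfying **Pre** and **Ind**. They are unique up to provable equivalence.*

*Proof.* Existence follows from Theorem 3.1 by substitution. Given two solutions, **Ind** for the first and **Pre** for the second show that the first implies the second. ∎

## 4 Semantics

### 4.1 Kripke Models

A *frame* is a finite poset $(M,\preceq)$ with relations ${\sqsubset_i}\subseteq{\preceq}$ such that $k\preceq m\sqsubset_i n$ implies $k\sqsubset_i n$. We record the loops at a point by
$$\rho(m):=\{i\in A: m\sqsubset_i m\}.$$
A *model* assigns upsets to the variables. The intuitionistic connectives are interpreted as usual, and:

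- $m\Vdash\alpha\rightsquigarrow_i\beta$ iff $n\Vdash\alpha$ implies $n\Vdash\beta$ whenever $m\sqsubset_i n$;
- $m\Vdash\bigcirc_I\alpha$ iff $n\Vdash\alpha$ whenever $m\preceq n$ and $I\subseteq\rho(n)$.

Every formula defines an upset. The second clause also covers $I=\emptyset$ if we put $\bigcirc_\emptyset\alpha:=\alpha$.

### 4.2 Types and Completeness

Fix a formula $\varphi$, and let $\Sigma$ be its set of subformulas. A *type* is a set $\Delta\subseteq\Sigma$ that respects the truth tables of $\top,\bot,\wedge,\vee$ on $\Sigma$ and is closed under modus ponens. For types $\Delta,\Theta$ we define:

- $\Delta\sqsubset_i\Theta$ iff $\Delta\subseteq\Theta$, and $\beta\in\Theta$ whenever $(\alpha\rightsquigarrow_i\beta)\in\Delta$ and $\alpha\in\Theta$;
- $\Delta$ *admits* $I$ iff $\Delta\sqsubset_i\Delta$ for all $i\in I$, and $\alpha\in\Delta$ whenever $\bigcirc_J\alpha\in\Delta$ and $J\subseteq I$.

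Every type admits $\emptyset$, and a type admitting $I$ admits all subsets of $I$. Also, $\Delta'\subseteq\Delta\sqsubset_i\Theta$ implies $\Delta'\sqsubset_i\Theta$.

A *labelling* of a frame assigns to each point $x$ a type $\Delta_x$ admitting $\rho(x)$. We require that $x\preceq y$ implies $\Delta_x\subseteq\Delta_y$, and that $x\sqsubset_i y$ implies $\Delta_x\sqsubset_i\Delta_y$.

The *demands* of a type $\Delta$ are the members of $\Sigma\setminus\Delta$ of the three forms below.

| Demand | A *witness* at $x$ is a point $y$ with |
|---|---|
| $\alpha\to\beta$ | $x\preceq y$, $\;\alpha\in\Delta_y$, $\;\beta\notin\Delta_y$ |
| $\alpha\rightsquigarrow_i\beta$ | $x\sqsubset_i y$, $\;\alpha\in\Delta_y$, $\;\beta\notin\Delta_y$ |
| $\bigcirc_J\alpha$ | $x\preceq y$, $\;J\subseteq\rho(y)$, $\;\alpha\notin\Delta_y$ |

A witness at $x$ is also a witness at every point below $x$.

**Lemma 4.1.** *Suppose that in a labelled frame every demand of every $\Delta_x$ has a witness at $x$. Make $q$ true at $x$ iff $q\in\Delta_x$. Then $x\Vdash\sigma$ iff $\sigma\in\Delta_x$, for all $\sigma\in\Sigma$.*

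*Proof.* Use induction on $\sigma$. For the three forms in the table, membership implies truth by the definition of a labelling. Non-membership implies falsity because there is a witness. The other cases hold by the definition of a type. ∎

**Theorem 4.2.** *$\mathsf{iSA}^\circ\vdash\varphi$ iff $\varphi$ holds in all models.*

*Proof.* The arrow axioms are clearly valid. For **Pre**, $\varphi\to\bigcirc_I\varphi$ holds by persistence. Suppose $m\Vdash\Box_i\bigcirc_I\varphi$ with $i\in I$. If $n\succeq m$ and $I\subseteq\rho(n)$, then $m\sqsubset_i n$. So $n$ forces $\bigcirc_I\varphi$, and hence $\varphi$.

For **Ind**, suppose $m$ forces $(\varphi\vee\Box_I\psi)\to\psi$ but not $\psi$. Take $n\succeq m$ maximal with $n\nVdash\psi$. Then $n$ refutes $\varphi$ and each $\Box_i\psi$ with $i\in I$. By maximality $I\subseteq\rho(n)$, so $m\nVdash\bigcirc_I\varphi$.

For completeness, a *theory* is a set containing $\mathsf{iSA}^\circ$ and closed under modus ponens. Define $\sqsubset_i$ on prime theories as on types, and define $\rho$ accordingly. We recall the usual existence lemma [Iem03]:

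$(*)$ If $\Gamma$ is prime and $(\alpha\rightsquigarrow_i\beta)\notin\Gamma$, there is a prime $\Gamma'$ with $\Gamma\sqsubset_i\Gamma'$, $\alpha\in\Gamma'$ and $\beta\notin\Gamma'$.

Indeed, $\{\chi:(\alpha\rightsquigarrow_i\chi)\in\Gamma\}$ is a theory that contains $\alpha$, omits $\beta$ and is closed under the $i$-arrows of $\Gamma$. Take a maximal such theory $\Gamma'$. It includes $\Gamma$ by Strength. If $\chi\notin\Gamma'$, then $((\gamma\wedge\chi)\rightsquigarrow_i\beta)\in\Gamma$ for some $\gamma\in\Gamma'$. Hence **Di** makes $\Gamma'$ prime.

The type of a prime theory $\Gamma$ is $\Gamma\cap\Sigma$. Call $\Gamma$ *extreme* if it is maximal among the prime theories of its type. By Zorn's Lemma, each prime theory extends to an extreme one of the same type.

We claim that the type $\Delta$ of an extreme $\Gamma$ admits $\rho(\Gamma)$. The condition on arrows is immediate. Let $\emptyset\ne J\subseteq\rho(\Gamma)$ and $\alpha\in\Sigma\setminus\Delta$, and put $\delta:=\bigvee(\Sigma\setminus\Delta)$. Every theory omitting $\delta$ extends to a prime one omitting $\delta$, so $\Gamma$ is maximal among theories omitting $\delta$. As $J\subseteq\rho(\Gamma)$, we have $\Box_J\delta\notin\Gamma$. Thus $(\Box_J\delta\to\delta)\in\Gamma$. Since $\vdash\alpha\to\delta$, **Ind** gives $(\bigcirc_J\alpha\to\delta)\in\Gamma$. So $\bigcirc_J\alpha\notin\Gamma$, proving the claim.

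Take as points the pairs $(\Gamma\cap\Sigma,\rho(\Gamma))$ with $\Gamma$ extreme. For distinct points put $(\Delta,I)\prec(\Theta,J)$ iff $\Delta\subsetneq\Theta$, and relate them by $\sqsubset_i$ iff moreover $\Delta\sqsubset_i\Theta$. Give $(\Delta,I)$ an $i$-loop iff $i\in I$. This is a frame, labelled by first components.

Consider a demand at the point given by $\Gamma$. We first find a witnessing prime theory $\Gamma'\supseteq\Gamma$. For an implication this is standard, and for an arrow it is $(*)$. For $\bigcirc_J\alpha$, take $\Gamma'$ maximal omitting $\bigcirc_J\alpha$. It is prime and extreme. By **Pre** it omits $\alpha$ and each $\Box_i\bigcirc_J\alpha$ with $i\in J$. So $(*)$ and maximality give $J\subseteq\rho(\Gamma')$.

If $\Gamma'=\Gamma$, the point is its own witness. Otherwise $\Gamma'$ has a strictly larger type, and an extreme extension of $\Gamma'$ of that type supplies a witness. So Lemma 4.1 applies. If $\nvdash\varphi$, some label omits $\varphi$, and we have a countermodel. ∎

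With the clauses for $\bigcirc_I$ deleted, the same proof applies to $\mathsf{iSA}$. Hence $\mathsf{iSA}^\circ$ is a conservative extension of it.

## 5 The Calculation

We need to describe sets of points that are not upsets. A *condition* is built from formulas by $\wedge$, $\vee$ and a classical negation $\sim$, all evaluated pointwise. The operation $\sim$ reverses signs.

By the De Morgan and distributive laws, a condition $C$ can be written as $\bigwedge_k({\sim}\alpha_k\vee\beta_k)$ with formulas $\alpha_k,\beta_k$. This adds no signed variables. We define the *formulas*
$$[i]C:=\bigwedge_k(\alpha_k\rightsquigarrow_i\beta_k),\qquad[I]C:=\bigwedge_k(\alpha_k\to\bigcirc_I\beta_k).$$
They too have no signed variables beyond those of $C$. Using persistence of the $\alpha_k$ for the second item, we have:

- $m\Vdash[i]C$ iff $C$ holds at every $n$ with $m\sqsubset_i n$;
- $m\Vdash[I]C$ iff $C$ holds at every $n\succeq m$ with $I\subseteq\rho(n)$.

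The dual conditions are $\langle i\rangle C:={\sim}[i]{\sim}C$ and $\langle I\rangle C:={\sim}[I]{\sim}C$.

**Theorem 5.1** (Explicit fixpoints). *Let*
$$F(X):=C\wedge G(X)\wedge\bigvee_{I\in\mathcal I}\langle I\rangle(X\wedge W_I),$$
*where $\mathcal I$ is a family of subsets of $A$, and $G(X)$ is a conjunction of expressions $[e]U$ and $[e](X\vee U)$. Here each $e$ is an element or a subset of $A$, and $C$, $W_I$, $U$ are conditions not involving $X$. Then in every model $F(F(F(\top)))$ defines the greatest fixpoint of $F$ on sets of points.*

*Proof.* The operator $F$ is monotone. So the sets $X_k$ defined by $F^k(\top)$ decrease, and all contain the greatest fixpoint. Given $m\in X_3$, it suffices to find $Y$ with $m\in Y\subseteq F(Y)$. Put
$$Y:=\Big\{n\succeq m:\ n\Vdash C\wedge\bigvee_{I\in\mathcal I}\langle I\rangle(C\wedge W_I)\Big\}.$$
Since $C$ holds throughout $X_1$, every $n\succeq m$ in $X_2$ belongs to $Y$. In particular $m\in Y$.

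Let $n\in Y$. A point inspected by a box $[e]$ at $n$ lies above $m$ and is also inspected by $[e]$ at $m$. As $m\in G(X_2)$, it follows that $n\in G(Y)$.

Next, choose $I\in\mathcal I$ and $k\succeq n$ with $I\subseteq\rho(k)$ and $k\Vdash C\wedge W_I$. Then $k$ itself witnesses $\langle I\rangle(C\wedge W_I)$ at $k$, so $k\in Y$. Hence $n\in F(Y)$. ∎

The last step is where the new connectives matter. A witness for $\langle I\rangle$ serves as its own witness, whereas a witness for $\langle i\rangle$ need not.

## 6 $\mathsf{iSA}^\circ$ Meets Pitts

### 6.1 The Equations

Keep $\varphi$ and $\Sigma$ as in §4.2. Fix two sets $Q^+,Q^-$ of variables of $\varphi$. We define conditions $P_\Delta$ and $W_{\Delta,I}$ by recursion from larger types to smaller ones. Informally, $P_\Delta$ says that a copy of the current point can be given type $\Delta$. The condition $W_{\Delta,I}$ says that such a copy, with loops $I$, can meet each demand at itself or at a larger type.

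Let $W_{\Delta,I}$ have the following conjunct for each demand of $\Delta$.

- For $\alpha\to\beta$, take $\top$ if $\alpha\in\Delta$ and $\beta\notin\Delta$. Otherwise take
$$\langle\emptyset\rangle\bigvee\{P_\Theta:\Theta\supsetneq\Delta,\ \alpha\in\Theta,\ \beta\notin\Theta\}.$$
- For $\alpha\rightsquigarrow_i\beta$, take $\top$ if $\alpha\in\Delta$, $\beta\notin\Delta$ and $i\in I$. Otherwise take
$$\langle i\rangle\bigvee\{P_\Theta:\Theta\supsetneq\Delta,\ \Delta\sqsubset_i\Theta,\ \alpha\in\Theta,\ \beta\notin\Theta\}.$$
- For $\bigcirc_J\alpha$, take $\top$ if $\alpha\notin\Delta$ and $J\subseteq I$. Otherwise take
$$\bigvee\{\langle K\rangle(P_\Theta\wedge W_{\Theta,K}):\Theta\supsetneq\Delta,\ \alpha\notin\Theta,\ K\supseteq J,\ \Theta\text{ admits }K\}.$$

Note that $W_{\Delta,I}$ implies $W_{\Delta,I'}$ when $I\subseteq I'$.

Write $X_\Delta:=X$, and $X_\Theta:=P_\Theta$ for $\Theta\supsetneq\Delta$. Define
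$$\begin{aligned}
C_\Delta&:=\bigwedge\{q:q\in Q^+\cap\Delta\}\wedge\bigwedge\{{\sim}q:q\in Q^-\setminus\Delta\},\\
G_\Delta(X)&:=\bigwedge_{I\subseteq A}[I]\bigvee\{X_\Theta:\Theta\supseteq\Delta,\ \Theta\text{ admits }I\}\ \wedge\ \bigwedge_{i\in A}[i]\bigvee\{X_\Theta:\Delta\sqsubset_i\Theta\},\\
F_\Delta(X)&:=C_\Delta\wedge G_\Delta(X)\wedge\bigvee\{\langle I\rangle(X\wedge W_{\Delta,I}):\Delta\text{ admits }I\},\\
P_\Delta&:=F_\Delta(F_\Delta(F_\Delta(\top))).
\end{aligned}$$
By Theorem 5.1, $P_\Delta$ defines the greatest fixpoint of $F_\Delta$. Its positive variables lie in $Q^+$ and its negative variables lie in $Q^-$.

### 6.2 Verification

In a model, put $\mathrm{tp}(m):=\{\sigma\in\Sigma:m\Vdash\sigma\}$. This is a labelling.

**Lemma 6.1.** *Let $\mathrm{tp}(m)=\Delta$.*

*(a) If $m$ is maximal among the points of type $\Delta$, then $m\Vdash W_{\Delta,\rho(m)}$.*

*(b) $m\Vdash P_\Delta$.*

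*Proof.* Assume both statements for all strictly larger types.

(a) Each demand of $\Delta$ has a witness $n$ at $m$. For $\bigcirc_J\alpha$, choose $n\succeq m$ maximal among the points refuting $\bigcirc_J\alpha$. Such an $n$ is a witness, and it is maximal among the points of its type.

If $n=m$, the corresponding conjunct of $W_{\Delta,\rho(m)}$ is $\top$. Otherwise $\Theta:=\mathrm{tp}(n)$ strictly includes $\Delta$, so $n\Vdash P_\Theta$. For a demand $\bigcirc_J\alpha$ we also have $n\Vdash W_{\Theta,\rho(n)}$. In each case the conjunct holds at $m$.

(b) Let $Y$ be the set of points of type $\Delta$. Each satisfies $C_\Delta$. Each lies in $G_\Delta(Y)$, by the induction hypothesis and because $\mathrm{tp}$ is a labelling. Each lies below a maximal $k\in Y$. There $\Delta$ admits $\rho(k)$, and $k\Vdash W_{\Delta,\rho(k)}$ by (a). Thus $Y\subseteq F_\Delta(Y)$, so $Y$ is contained in the greatest fixpoint. ∎

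**Lemma 6.2.** *For every model $M$ there is a frame $N$ with valuations $V_{\rm tp}$ and $V_M$ such that:*

*(a) $V_{\rm tp}(q)\subseteq V_M(q)$ for $q\in Q^+$, and $V_M(q)\subseteq V_{\rm tp}(q)$ for $q\in Q^-$;*

*(b) whenever $m\Vdash P_\Delta$, some point of $N$ has type $\Delta$ under $V_{\rm tp}$ and forces the same formulas as $m$ under $V_M$.*

*Proof.* Consider the triples $(\Delta,m,I)$ such that $m\Vdash P_\Delta$, $I\subseteq\rho(m)$ and $\Delta$ admits $I$. For $x=(\Delta,m,I)$ and $y=(\Theta,n,J)$, put:

- $x\preceq y$ iff $\Delta\subseteq\Theta$, $m\preceq n$ and, in case $(\Delta,m)=(\Theta,n)$, also $I\subseteq J$;
- $x\sqsubset_i y$ iff $x\preceq y$, $\Delta\sqsubset_i\Theta$, $m\sqsubset_i n$ and, in case $(\Delta,m)=(\Theta,n)$, also $i\in J$.

The first relation is a lexicographic partial order. If $x\preceq y\sqsubset_i z$, then $x\sqsubset_i z$. For the last requirement, note that if $x$ and $z$ have the same first two components, then so does $y$.

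Call $(\Delta,m,I)$ *final* if $m\Vdash W_{\Delta,I}$. Let $N$ consist of the triples $x$ such that $x\preceq y$ for some final $y$ with the same first component. Then $N$ is a frame with $\rho(\Delta,m,I)=I$, and first components give a labelling.

*Enough triples belong to $N$.* Suppose $m\Vdash P_\Delta$. The fixpoint equation gives a final triple $(\Delta,k,I)$ with $k\succeq m$. Hence
$$(\Delta,m,\emptyset)\in N.\tag{1}$$
Moreover,
$$(\Delta,m,\rho(m))\in N\quad\text{if }\Delta\text{ admits }\rho(m).\tag{2}$$
Indeed, if $k\neq m$, this triple lies below $(\Delta,k,I)$. If $k=m$, it is itself final, because $I\subseteq\rho(m)$.

*The valuations.* Put $(\Delta,m,I)$ in $V_{\rm tp}(q)$ iff $q\in\Delta$, and in $V_M(q)$ iff $m\Vdash q$. Statement (a) holds because $P_\Delta$ implies $C_\Delta$.

*Truth under $V_{\rm tp}$.* At a final triple $x$, every demand has a witness. If its conjunct in $W_{\Delta,I}$ was chosen to be $\top$, the witness is $x$. Otherwise the conjunct supplies a type $\Theta\supsetneq\Delta$ and a point $n\Vdash P_\Theta$. For an implication or an arrow, the witness is $(\Theta,n,\emptyset)$, which is in $N$ by (1). For $\bigcirc_J\alpha$, it is the final triple $(\Theta,n,K)$.

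Every point of $N$ inherits witnesses from a final triple above it with the same label. By Lemma 4.1, $(\Delta,m,I)$ has type $\Delta$ under $V_{\rm tp}$.

*Truth under $V_M$.* The projection $\pi(\Delta,m,I):=m$ preserves $\preceq$ and each $\sqsubset_i$, and $\rho(x)\subseteq\rho(\pi x)$. For $x=(\Delta,m,I)\in N$ it also has two lifting properties.

1. If $m\preceq n$, there is $y\succeq x$ with $\pi y=n$ and $\rho(y)=\rho(n)$.
2. If $m\sqsubset_i n$, there is $y$ with $x\sqsubset_i y$ and $\pi y=n$.

For the first, $m\Vdash G_\Delta(P_\Delta)$ gives a type $\Theta\supseteq\Delta$ admitting $\rho(n)$, with $n\Vdash P_\Theta$. Take $y=(\Theta,n,\rho(n))$, which is in $N$ by (2). We have $x\preceq y$ even when $(\Theta,n)=(\Delta,m)$, since $I\subseteq\rho(m)$.

For the second, suppose first that $n=m$. The $y$ just constructed has an $i$-loop, so $x\sqsubset_i y$. If $n\neq m$, then $G_\Delta(P_\Delta)$ gives $\Theta$ with $\Delta\sqsubset_i\Theta$ and $n\Vdash P_\Theta$. Take $y=(\Theta,n,\emptyset)$.

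By induction on formulas, $x$ under $V_M$ and $\pi x$ force the same formulas. The first lifting property handles $\to$ and $\bigcirc_J$, and the second handles $\rightsquigarrow_i$. Together with (1), this proves (b). ∎

The next standard observation lets us pass between the two valuations.

**Lemma 6.3.** *Let $\alpha\to\beta$ be valid, and let $V_1,V_2$ be valuations on a frame. Suppose $V_1(q)\subseteq V_2(q)$ when $q$ occurs positively in both formulas, and $V_2(q)\subseteq V_1(q)$ when it occurs negatively in both. Then $V_1(\alpha)\subseteq V_2(\beta)$.*

*Proof.* Let $V(q)$ be the least set that includes $V_1(q)$ if $+q\in\mathrm{sv}(\alpha)$, and includes $V_2(q)$ if $-q\in\mathrm{sv}(\beta)$. By the hypotheses, $V(q)\subseteq V_1(q)$ if $-q\in\mathrm{sv}(\alpha)$, and $V(q)\subseteq V_2(q)$ if $+q\in\mathrm{sv}(\beta)$. Therefore $V_1(\alpha)\subseteq V(\alpha)\subseteq V(\beta)\subseteq V_2(\beta)$. ∎

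**Theorem 6.4.** *$\mathsf{iSA}^\circ$ has uniform Lyndon interpolation, with computable interpolants.*

*Proof.* We argue semantically, using Theorem 4.2. Given $\varphi$ and $\Pi$, take $Q^\pm:=\{q:\pm q\in\mathrm{sv}(\varphi)\setminus\Pi\}$. Let $P'_\Delta$ be defined like $P_\Delta$, with $Q^+$ and $Q^-$ interchanged. Put
$$\exists\Pi\,\varphi:=[\emptyset]\bigvee_{\Delta\ni\varphi}P_\Delta,\qquad\forall\Pi\,\varphi:=[\emptyset]\,{\sim}\bigvee_{\Delta\not\ni\varphi}P'_\Delta.$$
These are formulas, and their signed variables are as required. Clause (2) of Definition 2.1 follows from Lemma 6.1(b) and the persistence of $\varphi$.

For clause (3), let $\mathrm{sv}(\psi)\cap\Pi=\emptyset$.

Suppose $\vdash\varphi\to\psi$ and $m\Vdash\exists\Pi\,\varphi$. Then $m\Vdash P_\Delta$ for some $\Delta\ni\varphi$. The point supplied by Lemma 6.2 forces $\varphi$ under $V_{\rm tp}$. By Lemma 6.3 it forces $\psi$ under $V_M$. Hence $m\Vdash\psi$.

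Suppose $\vdash\psi\to\varphi$ and $m\Vdash\psi$. Let $n\succeq m$ satisfy $P'_\Delta$. Apply Lemma 6.2 to $n$, with $Q^+$ and $Q^-$ interchanged. The resulting point forces $\psi$ under $V_M$. By Lemma 6.3 it forces $\varphi$ under $V_{\rm tp}$, so $\varphi\in\Delta$. Hence $m\Vdash\forall\Pi\,\varphi$. ∎

Corollary 3.2 and Theorem 6.4 together say that $\mathsf{iSA}^\circ$ is, up to definitions, the least logic above $\mathsf{iSA}$ with uniform interpolation.

## 7 Lax Logic

A *translation* fixes variables and commutes with the connectives of $\mathsf{IPC}$. It replaces each modal connective by a formula in its arguments, respecting their signs. A logic $\Lambda$ is a *retract* of $\mathsf{iSA}^\circ$ if there are theorem-preserving translations $e:\Lambda\to\mathsf{iSA}^\circ$ and $t:\mathsf{iSA}^\circ\to\Lambda$ with $\Lambda\vdash te\varphi\leftrightarrow\varphi$ for all $\varphi$.

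**Lemma 7.1** (cf. [VL24]). *Retracts of $\mathsf{iSA}^\circ$ have uniform Lyndon interpolation.*

*Proof.* Take $t(\exists\Pi\,e\varphi)$ and $t(\forall\Pi\,e\varphi)$. Clauses (1) and (2) follow by applying $t$. If $\psi$ avoids $\Pi$ and $\Lambda\vdash\varphi\to\psi$, then $\mathsf{iSA}^\circ$ proves $e\varphi\to e\psi$, and hence $\exists\Pi\,e\varphi\to e\psi$. Now apply $t$. The other half of clause (3) is dual. ∎

**Theorem 7.2.** *$\mathsf{PLL}$ has uniform Lyndon interpolation, and hence uniform interpolation. The interpolants are computable.*

*Proof.* Let $A$ be a singleton and drop the indices. Let $e$ be the inclusion of languages. The first axiom of $\mathsf{PLL}$ follows from **Pre**. The second follows from **Pre** and **Ind**, with $\bigcirc\psi$ in place of $\psi$.

Let $t$ fix $\bigcirc$ and replace $\alpha\rightsquigarrow\beta$ by $\alpha\to\bigcirc\beta$. Thus $\Box$ becomes $\bigcirc$, up to equivalence. We check the translated axioms in $\mathsf{PLL}$.

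- **Di** becomes a theorem of $\mathsf{IPC}$.
- **S$_{\sf a}$** follows from the first axiom and **Tr** from the second.
- **K$_{\sf a}$** follows from $\bigcirc\psi\wedge\bigcirc\chi\to\bigcirc(\psi\wedge\chi)$, obtained by using the second axiom twice.
- **Pre** becomes $(\varphi\vee\bigcirc\bigcirc\varphi)\to\bigcirc\varphi$.
- For **Ind**, assume $(\varphi\vee\bigcirc\psi)\to\psi$. Then $\varphi\to\bigcirc\psi$, so $\bigcirc\varphi\to\bigcirc\psi$, and so $\bigcirc\varphi\to\psi$.

Since $te$ is the identity, Lemma 7.1 applies. ∎

**Remark 7.3.** Replacing $\alpha\rightsquigarrow\beta$ by $\Box(\alpha\to\beta)$ shows that $\mathsf{iS}$ with **Pre** and **Ind** is also a retract. So one unary connective repairs the failure found by Li. By Theorem 3.1, every repair defines that connective.

**Remark 7.4.** A variable-free axiom $\kappa$ may be added to any of these logics: use $\exists\Pi(\kappa\wedge\varphi)$ and $\forall\Pi(\kappa\to\varphi)$. Adding $\neg\bigcirc\bot$ to $\mathsf{PLL}$ gives the logic of dense nuclei. Adding $\bigcirc\bot$ to $\mathsf{iSA}^\circ$ makes every $\bigcirc\varphi$ provable and turns **Ind** into the strong Löb axiom $(\Box\psi\to\psi)\to\psi$. This recovers the strong Löb results of [VL24, FGGS24].

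**Corollary 7.5.** *In $\mathsf{PLL}$ and in $\mathsf{iSA}^\circ$, every formula in which $r$ occurs only positively has a computable explicit least fixpoint.*

*Proof.* Each connective is provably monotone or antitone in each argument, according to its sign. So such a formula is monotone in $r$, and Theorem 3.1 applies. ∎

**Corollary 7.6.** *The theory of Heyting algebras with a nucleus has a model completion.*

*Proof.* We use a theorem of [GMT17], which builds on [GZ02]. It gives a model completion for any variety with amalgamation and left and right uniform deductive interpolation, provided the compact congruences of each finitely presented member form a dually Brouwerian semilattice.

Since $\mathsf{PLL}\vdash(\varphi\leftrightarrow\psi)\to(\bigcirc\varphi\leftrightarrow\bigcirc\psi)$, congruences correspond to filters. Hence the compact congruences form the order dual of the Heyting algebra, congruences extend from subalgebras, and equational consequence is provable implication. Theorem 7.2 gives both uniform deductive interpolants. Deductive interpolation and congruence extension give amalgamation. ∎

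## 8 Two Boundaries

### 8.1 Several Lax Modalities

For a finite nonempty poset $P$, let $\mathsf{PLL}(P)$ have a lax modality $\bigcirc_a$ for each $a\in P$, with the axioms $\bigcirc_a\varphi\to\bigcirc_b\varphi$ for $a\leq b$. For an antichain this is the basic access control logic of [GA08].

**Theorem 8.1.** *If $P$ is a chain, $\mathsf{PLL}(P)$ has uniform Lyndon interpolation. Otherwise it lacks uniform interpolation.*

*Proof.* For a chain, take $A=P$. Let $e$ send $\bigcirc_a$ to $\bigcirc_{\{c:c\leq a\}}$. Let $t$ send $\alpha\rightsquigarrow_a\beta$ to $\alpha\to\bigcirc_a\beta$, and $\bigcirc_I$ to $\bigcirc_{\max I}$. The formula $\bigcirc_I\varphi\to\bigcirc_J\varphi$ is valid for $I\subseteq J$, and $t$ makes $\Box_I$ equivalent to $\bigcirc_{\max I}$. So the checks in Theorem 7.2 show that $\mathsf{PLL}(P)$ is a retract.

Now let $a,b$ be incomparable, and assume uniform interpolation. For $\chi:=\bigcirc_a r\vee\bigcirc_b r$, Theorem 3.1 gives a variable-free $\mu$ with
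$$\vdash\chi\mu\to\mu\qquad\text{and}\qquad\vdash(\chi\to r)\to(\mu\to r).$$

Consider the infinite chain $\infty\prec\dots\prec2\prec1\prec0$. Let $S_c$ contain the even numbers if $c\leq a$, the odd numbers if $c\leq b$, the point $\infty$ in either case, and nothing else. Let $m\Vdash\bigcirc_c\alpha$ mean that $\alpha$ holds at all $n\succeq m$ in $S_c$. This validates $\mathsf{PLL}(P)$.

A variable-free formula true at all numbers is true at $\infty$. This follows by induction, using the fact that a formula true at infinitely many numbers is true at all of them. For $\bigcirc_c$, note that a nonempty $S_c$ contains infinitely many numbers.

Each number lies outside $S_a$ or outside $S_b$. So if $\mu$ holds strictly above it, then $\chi\mu$ holds at it, and hence so does $\mu$. Thus $\mu$ holds at all numbers, and therefore at $\infty$.

Finally, make $r$ true exactly at the numbers. Then $\chi$ fails at $\infty$, so $\chi\to r$ holds everywhere. Hence $\infty\Vdash r$, a contradiction. ∎

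### 8.2 Weakening Idempotence

Let $\Lambda_n$ be $\mathsf{iS}$ with the axiom $\Box^{n+1}\varphi\to\Box^n\varphi$, so that $\Lambda_1$ is $\mathsf{PLL}$. In $\Lambda_n$ the connective $\Box^n$ satisfies **Pre** and **Ind**. The required fixpoint is therefore explicit, but the additional axiom creates a different obstacle.

**Theorem 8.2.** *For $n\geq2$, the logic $\Lambda_n$ lacks Craig interpolation.*

*Proof.* Put
$$\begin{aligned}
\alpha&:=\Box^n(q\vee\Box p)\wedge\Box^{n-1}(u\vee\Box\neg p),\\
\beta&:=\Box^n(q\to\Box r)\wedge\Box^{n-1}(u\vee\Box\neg r),\\
\gamma&:=\Box^{n-1}(u\vee\Box\bot).
\end{aligned}$$
The first conjuncts of $\alpha$ and $\beta$ give $\Box^{n+1}(p\vee r)$, hence $\Box^n(p\vee r)$. With the second conjuncts this gives $\gamma$. Thus $\Lambda_n\vdash\alpha\to(\beta\to\gamma)$.

Take the poset generated by
$$x_0\prec x_1\prec\dots\prec x_{n-1}\prec z,\qquad x_0\prec s\prec z,\qquad x_0\prec s'\prec z'.$$
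Let $\sqsubset$ be $\prec$ together with loops at $s$ and $s'$. A path of length $n$ through $s$ or $s'$ can be lengthened by one step. The only other path of length $n$ runs from $x_0$ to $z$, and can be rerouted through $s$. So the frame validates $\Lambda_n$.

We define two models, both making $u$ true exactly on $\{s,s',z,z'\}$.

- In the first, $q$ holds on $\{s,z,z'\}$ and $p$ on $\{s',z'\}$. Then $x_0\Vdash\alpha$.
- In the second, $q$ holds on $\{s',z,z'\}$ and $r$ on $\{s',z'\}$. Then $x_0\Vdash\beta$ and $x_0\nVdash\gamma$.

The pairs $(x_k,x_k)$, $(s,s')$, $(s',s)$ and the pairs in $\{z,z'\}^2$ form a bisimulation for both relations, preserving $q$ and $u$. So the two roots agree on all formulas in $q$ and $u$, and none of these is an interpolant. ∎

## 9 Conclusions and Future Work

For strong Lewis arrows, uniform interpolation requires the least fixpoints of the formulas $p\vee\Box_I r$, and adding them suffices. Lax logic and strong Löb logic are two cases in which the fixpoint is already present. In the first it is the modality itself, and in the second it is $\top$.

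We have used **Di** throughout, since it is built into the Kripke semantics. Corollary 3.2 does not need it.

**Open Question 9.1.** Does Theorem 6.4 hold without **Di**?

Theorem 8.2 shows that further axioms can destroy interpolation even when the fixpoint remains explicit.

**Open Question 9.2.** Which extensions of $\mathsf{PLL}$ have Craig interpolation? Do they all have uniform interpolation?
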